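# A Komlós–Major–Tusnády theorem for the radial part of non-homogeneous random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiou, Mijatović and Wade proved that the norm of certain zero-drift, non-homogeneous random walks in $\mathbb R^d$ converges weakly, after diffusive scaling, to a Bessel process. We strengthen this to a pathwise approximation with optimal rates. If the radial and total variances stabilise fast enough, the error up to time $n$ is $O(\log n)$ under exponential moments and $O(n^{1/p})$ under $p$-th moments, for every $p>2$. We also find the cost of slower stabilisation. The walk may be recurrent or transient and need not be Markov. The main tool is a Komlós–Major–Tusnády theorem for martingales with constant conditional variance, proved by a pathwise form of Lindeberg's method.

## 1. Introduction

### 1.1 Previous results

Let $X$ be a zero-drift Markov chain in $\mathbb R^d$. Suppose that its increments have bounded fourth moments and total variance bounded below. Suppose also that their covariance at $x$ is within $\varepsilon(|x|)\to0$ of a positive-definite matrix $\sigma^2(x/|x|)$, where
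$$u^\top\sigma^2(u)u=1,\qquad \operatorname{tr}\sigma^2(u)=V>1\qquad(|u|=1).$$
If $V=2$, suppose that $\varepsilon$ decays polynomially. Georgiou, Mijatović and Wade [7], extending Lamperti [11], proved that $n^{-1/2}|X_{\lfloor nt\rfloor}|$ converges weakly to the Bessel process of dimension $V$. In [8] they obtained weak convergence of the whole walk when $\sigma^2$ is smooth and $\sigma^2(u)u=u$. Neither theorem gives a rate. Further weak limit theorems for one-dimensional chains are in [2, 5].

The best strong approximation of this kind that I know is due to Csáki, Földes and Révész [4]. They couple a transient nearest-neighbour chain on $\mathbb Z_+$ to a Bessel process with error $O(n^{1/4+\epsilon})$.

For sums of independent variables, the optimal rates $\log n$ and $n^{1/p}$ are due to Komlós, Major and Tusnády [10], Major [13] and Sakhanenko [15]. There are extensions under weak dependence, such as [1]. These results do not apply here, because the law of a radial increment can depend arbitrarily on the position, subject only to the moment conditions. For martingales the standard tool is Skorokhod embedding [16], which does not go below $n^{1/4}$.

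### 1.2 New results

Throughout, $\mathcal F_k=\sigma(Z_1,\dots,Z_k)$ for some random elements $Z_i$ of Polish spaces, and $\mathcal F_0$ is trivial. We write $\mathbb E_k$ and $\mathbb P_k$ for conditioning on $\mathcal F_k$. A *coupling* is a construction on a space carrying a copy of $(Z_i)$.

We use four conditions on an adapted sequence $(\eta_k)_{k\ge1}$. Each is required almost surely for all $k$, and $p>2$.

- **(E)** $\mathbb E_{k-1}e^{\alpha|\eta_k|}\le K$ for some constants $\alpha,K>0$.
- **(D$_p$)** $\mathbb P_{k-1}(|\eta_k|>y)\le \mathbb P(G>y)$ for all $y$, where $G\geq 0$ and $\mathbb EG^p<\infty$.
- **(M$_p$)** $\mathbb E_{k-1}|\eta_k|^p\le K$.
- **(UI)** $\mathbb E_{k-1}[|\eta_k|^2\mathbf 1\{|\eta_k|>y\}]\le\psi(y)$ for all $y\geq0$, where $\psi$ is finite and deterministic, and $\psi(y)\to0$ as $y\to\infty$.

Each condition implies the next. Each passes to any adapted sequence bounded by $C(1+|\eta_k|)$.

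Put $\hat x=x/|x|$, with $\hat 0$ a fixed unit vector. The function $\varepsilon$ is always bounded and nonincreasing, and tends to $0$.

**Theorem 1.** *Let $X$ be an $\mathbb R^d$-valued martingale with increments $\Delta_k=X_k-X_{k-1}$. Suppose that for some $V>1$ and $v_0>0$, and all $k\ge0$,*
$$\mathbb E_k|\Delta_{k+1}|^2\ge v_0,\qquad \big|\mathbb E_k\langle \hat X_k,\Delta_{k+1}\rangle^2-1\big|+\big|\mathbb E_k|\Delta_{k+1}|^2-V\big|\le\varepsilon(|X_k|). \tag{1}$$
*In each case below, $X$ can be coupled with a Bessel process $\rho$ of dimension $V$, started at $0$, so that*
$$\mathcal E_n=\sup_{0\le t\le n}\big||X_{\lfloor t\rfloor}|-\rho_t\big|$$
*satisfies the stated bound.*

**(a)** *If $(\Delta_k)$ satisfies* (E) *and $\varepsilon(r)=O(1/r)$, then*
$$\mathbb P\big(\mathcal E_n>C(\log n+x)\big)\le e^{-x}\qquad(n\ge2,\ x\ge0).$$
*In particular, $\mathcal E_n=O(\log n)$ a.s.*

**(b)** *If $(\Delta_k)$ satisfies* (M$_p$) *and $\varepsilon(r)=O(r^{-\delta})$ with $0<\delta\le1$, then*
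$$\|\mathcal E_n\|_p\le C\big(n^{1/p}+n^{(1-\delta)/2}\big).$$

**(c)** *If $(\Delta_k)$ satisfies* (D$_p$) *and $\varepsilon(r)=O(r^{-\delta})$ with $1-2/p<\delta\le1$, then $\mathcal E_n=o(n^{1/p})$ a.s.*

**(d)** *If $(\Delta_k)$ satisfies* (UI)*, then $\|\mathcal E_n\|_2=o(\sqrt n)$.*

By the scaling property of $\rho$, part (d) already contains the main theorem of [7]. It removes the Markov property, the fourth moments, the existence of $\sigma^2$, and the extra condition at $V=2$.

Parts (a)–(c) are the main improvement. With the fourth moments of [7] and $\varepsilon(r)=O(r^{-\delta})$, part (b) gives the rate $n^{-1/4}+n^{-\delta/2}$ in that invariance principle. Section 5 shows that the order $\log n$ and both exponents in (b) are best possible.

Theorem 1 follows from a result on one-dimensional processes of Lamperti type.

**Theorem 2.** *Let $R_k\ge1$ be adapted. Put $\eta_k=R_k-R_{k-1}$, and let $\mu_k$ and $s_k^2$ be the mean and variance of $\eta_{k+1}$ given $\mathcal F_k$. Let $a=(V-1)/2>0$, and suppose that*
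$$R_k\mu_k\ge c_0>0,\qquad |R_k\mu_k-a|+|s_k^2-1|\le\varepsilon(R_k). \tag{2}$$
*Then* (a)–(d) *hold with $R,\eta$ in place of $|X|,\Delta$.*

In Section 4 we use this to improve the error $O(n^{1/4+\epsilon})$ of [4] to $O(\log n)$. The key input to Theorem 2 is the following result, which to my knowledge is also new.

**Theorem 3.** *Let $M_k=\xi_1+\dots+\xi_k$ be a real martingale with $\mathbb E_{k-1}\xi_k^2=1$. In each case below, $M$ can be coupled with a standard Brownian motion $B$ so that $S_n=\sup_{t\le n}|M_{\lfloor t\rfloor}-B(t)|$ satisfies the stated bound.*

- **(a)** *Under* (E)*, $\mathbb P(S_n>C(\log n+x))\le e^{-x}$ for $n\ge2$ and $x\ge0$.*
- **(b)** *Under* (M$_p$)*, $\|S_n\|_p\le Cn^{1/p}$.*
- **(c)** *Under* (D$_p$)*, $S_n=o(n^{1/p})$ a.s.*
- **(d)** *Under* (UI)*, $\|S_n\|_2=o(\sqrt n)$.*

No stationarity or mixing is assumed. The proof replaces the increments by Gaussian ones, one at a time, as in Lindeberg's method (see [3] for its use with martingales). Each replacement is realised as a coupling of whole paths, which moves the path by about $1/u$ at distance $u$ after the replaced step. Summing these displacements gives the logarithm. The one-step coupling uses the innovation process of filtering theory [12], which also underlies Eldan's stochastic localisation [6].

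Constants $C$ may change from line to line. They never depend on $n$ or $x$.

## 2. Strong approximation of martingales

We use Sakhanenko's condition [15] on a centred law $\nu$ of variance one:
$$\int|z|^3e^{|z|/\tau}\,\nu(dz)\le\tau. \tag{3}$$
It forces $\tau\ge1$. Splitting the integral at $|z|=\tau$ shows that it also gives
$$\int z^2e^{|z|/\tau}\,\nu(dz)\le e+1\le4. \tag{4}$$

**Proposition 4.** *Every martingale $M$ with $M_0=0$ and $\mathbb E_{k-1}\xi_k^2=1$ can be coupled with a Brownian motion $B$ so that the following holds, with an absolute constant $C$. Let $n\ge2$ and $\tau$ be such that the conditional law $\nu_k$ of $\xi_k$ given $\mathcal F_{k-1}$ satisfies* (3) *a.s. for every $k\le n$. Then*
$$\mathbb P\big(S_n>C\tau(\log n+x)\big)\le e^{-x}\qquad(x\ge0).$$

The proof occupies Sections 2.1–2.4.

### 2.1 Replacing one increment

**Lemma 5.** *Let $\nu$ be centred with variance one. Let $\xi\sim\nu$, a Brownian motion $W$, and a Brownian bridge $W^\circ$ on $[0,1]$ be independent. Put*
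$$Y(u)=\xi+W(u),\qquad q(v)=\frac{Y(v)^2}{v^2}+\frac1v.$$
*There is a standard Brownian motion $W'=\Phi(\nu,Y,W^\circ)$, with $\Phi$ jointly measurable, that has the following property almost surely. If $\nu$ satisfies* (3)*, $u\ge1$, and $q(v)\le1/(4\tau^2)$ for all $v\ge u$, then*
$$|Y(u)-W'(u+1)|\le8\tau u\int_u^\infty \frac{q(v)}{v^2}\,dv. \tag{5}$$

*Proof.* By time inversion, $\theta_s:=sY(1/s)=s\xi+\widetilde W(s)$, where $\widetilde W$ is a Brownian motion independent of $\xi$. By Bayes' formula, $\mathbb E[\xi\mid\theta_r,\,r\le s]=m(s,\theta_s)$, where
$$m(s,\theta)=\frac{N_1}{N_0},\qquad N_j=\int z^je^{\theta z-sz^2/2}\,\nu(dz).$$
The innovation process $I_s=\theta_s-\int_0^sm(r,\theta_r)\,dr$ is a continuous martingale in the filtration of $\theta$. Its quadratic variation is $s$, so it is a Brownian motion. Define
$$\theta'_s=(1+s)\int_0^s\frac{dI_r}{1+r},\qquad Y'(u)=u\,\theta'_{1/u}.$$
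The process $\theta'$ is centred Gaussian with covariance $s\wedge s'+ss'$. Hence $Y'$ has covariance $1+u\wedge u'$, which is that of a Brownian motion observed at times $1+u$. In particular, $Y'$ extends continuously to $u=0$. Set
$$W'(1+u)=Y'(u)\quad(u\ge0),\qquad W'(t)=tY'(0)+W^\circ(t)\quad(0\le t\le1).$$
Then $W'$ is a standard Brownian motion.

Let $f(s,\theta)=m(s,\theta)-\theta/(1+s)$. Since
$$d\Big(\frac{\theta_s}{1+s}\Big)=\frac{f(s,\theta_s)\,ds+dI_s}{1+s},$$
we have $\theta_s-\theta'_s=(1+s)\int_0^s f(r,\theta_r)(1+r)^{-1}dr$. Inverting time gives
$$Y(u)-W'(u+1)=(u+1)\int_u^\infty\frac{f(1/v,\,Y(v)/v)}{v(v+1)}\,dv\qquad(u>0). \tag{6}$$
This formula also shows that $\Phi$ is jointly measurable.

Now assume (3), and let $q:=\theta^2+s\le1/(4\tau^2)$. Then $|\theta|\le1/(2\tau)\le1/2$ and
$$|e^{\theta z-sz^2/2}-1-\theta z|\le\tfrac12qz^2e^{|z|/\tau}.$$
By (3) and (4), $|N_1-\theta|\le\tau q/2$ and $|N_0-1|\le2q\le1/2$. Therefore $|m(s,\theta)-\theta|\le3\tau q$, and so $|f(s,\theta)|\le4\tau q$. Inserting this in (6) gives (5). ∎

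### 2.2 The coupling

Fix $n$. Take a Brownian motion $W^n$ and bridges $W^\circ_1,\dots,W^\circ_n$, independent of each other and of $\mathcal F_n$. For $k=n,n-1,\dots,1$ define
$$Y^k=\xi_k+W^k,\qquad W^{k-1}=\Phi(\nu_k,Y^k,W_k^\circ).$$
Suppose that $W^k$ is a Brownian motion independent of $\mathcal F_k$. The bridges $W^\circ_1,\dots,W^\circ_k$ have not yet been used, so Lemma 5 applies conditionally on $\mathcal F_{k-1}$. It shows that $W^{k-1}$ is a Brownian motion independent of $\mathcal F_{k-1}$. By downward induction, this holds for every $k$.

The step $k=n$ also shows that the laws of $(Z_1,\dots,Z_n,W^0,\dots,W^n)$ are consistent as $n$ varies. By Kolmogorov's extension theorem, all the $Z_k$ and $W^k$ can be defined on one space. Put
$$B=W^0,\qquad H^k(t)=M_k+W^k(t-k)\quad(t\ge k).$$
Then $H^0=B$ and $H^k(k)=M_k$. Moreover, for $t\geq k$,
$$H^k(t)-H^{k-1}(t)=D_k(t-k),\qquad\text{where } D_k(u):=Y^k(u)-W^{k-1}(u+1). \tag{7}$$
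Write $q_k(v)=Y^k(v)^2/v^2+1/v$.

### 2.3 A good event

Fix $n,\tau,x$ as in Proposition 4, and let $y=\log(10n)+x$. For integers $m\ge2$ define
$$J_m=\sum_{u=1}^{m-1}u\int_u^\infty\frac{\big(B(m-u+v)-B(m-u-1)\big)^2}{v^4}\,dv.$$
Let $\mathcal G$ be the event that all of the following hold:
$$\sup_{w\le v}W^k(w)^2\le4v(y+\log v)\qquad(0\le k\le n,\ v\ge1), \tag{8}$$
$$|M_j-M_i|\le\tau y+2(j-i)/\tau\qquad(0\le i<j\le n), \tag{9}$$
$$J_m\le70y\qquad(2\le m\le2n). \tag{10}$$
We claim that $\mathbb P(\mathcal G^c)\le e^{-x}$.

For (8), use $\mathbb P(\sup_{w\le T}|W(w)|>\lambda)\le2e^{-\lambda^2/(2T)}$. For fixed $k$, failure at some $v\in[2^j,2^{j+1}]$ has probability at most $2^{1-j}e^{-y}$. So (8) fails with probability at most $4(n+1)e^{-y}$.

For (9), inequality (4) gives $\mathbb E_{k-1}e^{\pm\xi_k/\tau}\le e^{2/\tau^2}$. Apply the maximal inequality to the resulting exponential supermartingales, started at each $i$. This shows that (9) fails with probability at most $2ne^{-y}$.

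For (10), note that $J_m$ is a nonnegative Gaussian quadratic form. It therefore has the law of $\sum_i\lambda_iN_i^2$, with $N_i$ independent standard normals and $\lambda_i\geq0$. Its trace is
$$\sum_i\lambda_i=\mathbb EJ_m=\sum_{u=1}^{m-1}u\int_u^\infty\frac{v+1}{v^4}\,dv\le1+\log m\le3y.$$
The largest $\lambda_i$ is the supremum of the form over paths $t\mapsto\int_0^tg$ with $\|g\|_{L^2}\le1$. Extend such a $g$ by zero to $\mathbb R$, and set $F(r)=\int_{m-r}^{m+r}|g|$. For $1\le u\le v$, the increment appearing in $J_m$ is at most $F(2v)$ in modulus. Since $\sum_{u\le v}u\le v^2$, Hardy's inequality bounds the form by
$$\int_0^\infty\frac{F(2v)^2}{v^2}\,dv\le8\int_0^\infty\big(|g(m+s)|+|g(m-s)|\big)^2ds\le16.$$
Thus every $\lambda_i\le16$. Using $(1-2z)^{-1/2}\le e^{2z}$ for $0\le z\le1/4$, we obtain $\mathbb Ee^{J_m/64}\le e^{6y/64}$. Hence $\mathbb P(J_m>70y)\le e^{-y}$.

Altogether, $\mathbb P(\mathcal G^c)\le(8n+4)e^{-y}\le e^{-x}$.

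### 2.4 A deterministic bound on the good event

We show that $S_n\le C\tau y$ on $\mathcal G$. By (8) with $v=1$, it suffices to bound $|H^k(t)-B(t)|$ for $k\le t\le n$. Put
$$\ell=216\,\tau^2y.$$

*Short stretches.* Let $0\le j\le k\le n$ and $t\ge k$, with $t-j\le\min(\ell,n)+1$. By (8) and (9),
$$|H^k(t)-H^j(t)|\le|M_k-M_j|+|W^k(t-k)|+|W^j(t-j)|\le C\tau y. \tag{11}$$
If $\ell>n$, taking $j=0$ finishes the proof. Assume from now on that $\ell\le n$.

*A first bound on $D_k$.* Let $1\le k\le n$. By (9), $|\xi_k|\le3\tau y$. With (8), this gives
$$q_k(v)\le27\,\frac{y+\log v}{v}\qquad(v\ge\ell).$$
The right side decreases in $v$, and at $v=\ell$ it is at most $54y/\ell=1/(4\tau^2)$. So Lemma 5 gives
$$|D_k(u)|\le8\tau u\int_u^\infty\frac{q_k(v)}{v^2}\,dv\le216\,\tau\,\frac{y+\log u}{u}\qquad(u\ge\ell). \tag{12}$$

*Improving the bound.* Summing the last expression in (12) would lose a logarithm. To avoid this, we derive an inequality for
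$$\Gamma=\max_{0\le k\le n}\ \sup_{t\ge k}|H^k(t)-B(t)|$$
in terms of itself. Fix $k\le n$ and $t\ge k$.

If $t\ge2n$, then (7) and (12) give
$$|H^k(t)-B(t)|\le\sum_{i\le k}|D_i(t-i)|\le C\tau y.$$
If $t<2n$, set $j=\max\{0,\min\{k,\lfloor t-\ell\rfloor\}\}$. Either $j=k$ or (11) applies. Hence
$$|H^k(t)-B(t)|\le C\tau y+\sum_{i=1}^j|D_i(t-i)|,$$
and $\ell\le t-i\le2n$ in every term of the sum.

Let $L\ge\ell$. By (12), the terms with $t-i\le L$ contribute at most $C\tau y(1+\log(L/\ell))$. Taking $L=2n$ shows in particular that $\Gamma<\infty$.

For the terms with $t-i>L$, use the identity $Y^i(v)=H^i(i+v)-H^{i-1}(i-1)$. It implies
$$q_i(v)\le\frac{2\big(B(i+v)-B(i-1)\big)^2}{v^2}+\frac{8\Gamma^2}{v^2}+\frac1v.$$
Insert this in the first inequality of (12). With $m=\lfloor t\rfloor$ we have $1\le m-i\le t-i\le2(m-i)$. These terms therefore contribute at most
$$32\tau J_m+C\tau\sum_{i\le j:\ t-i>L}\Big(\frac{\Gamma^2}{(t-i)^2}+\frac1{t-i}\Big)\le C\tau y+\frac{C\tau\Gamma^2}{L},$$
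where we used (10).

We have proved that on $\mathcal G$, simultaneously for all $L\ge\ell$,
$$\Gamma\le C_1\tau y\big(1+\log(L/\ell)\big)+C_1\tau\Gamma^2/L,$$
with $C_1$ absolute. Put $z=\Gamma/(\tau y)$ and choose $L=(1+2C_1z)\ell$. Then
$$z\le C_1\big(1+\log(1+2C_1z)\big)+z/2.$$
Since $z$ is finite, it is bounded by an absolute constant. This proves Proposition 4. ∎

### 2.5 Proof of Theorem 3

Under (E), condition (3) holds for a sufficiently large constant $\tau$. This gives (a).

For the other parts we truncate. Choose $b_0\ge1$ with $\psi(b_0)\le1/4$, and let $b_k\ge b_0$ be deterministic. Put
$$\pi_k=\mathbb E_{k-1}[\xi_k^2\mathbf 1\{|\xi_k|>b_k\}]\le\tfrac14.$$
The conditional standard deviation of $\xi_k\mathbf 1\{|\xi_k|\le b_k\}$ is within $\sqrt{\pi_k}$ of $1$. Let $\hat\xi_k$ be this truncated variable, conditionally centred and normalised to conditional variance one. Let $d_k=\xi_k-\hat\xi_k$. Both sequences are martingale differences, and
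$$|\hat\xi_k|\le\min\{4b_k,\ 2|\xi_k|+2\},\qquad \mathbb E_{k-1}d_k^2\le4\pi_k.$$
Apply Proposition 4 to $\sum\hat\xi_k$, and call the resulting error $\hat S_n$. Then
$$S_n\le\hat S_n+\max_{k\le n}|d_1+\dots+d_k|.$$

Suppose that (M$_p$) holds. Set
$$\bar b_n=\max\{b_1,\dots,b_n,\ n^{1/p}/\log n\},\qquad \tau_n=A\bar b_n/\log n,$$
where $A$ is a constant with $4/A<\min(1,p-2)/p$. For all large $n$ and all $k\le n$,
$$\mathbb E_{k-1}\big[|\hat\xi_k|^3e^{|\hat\xi_k|/\tau_n}\big]\le Cn^{4/A}\,\bar b_n^{(3-p)_+}\le\tau_n.$$
Integrating the tail bound of Proposition 4, and applying Borel–Cantelli with $x=2\log n$, gives
$$\|\hat S_n\|_p=O(\bar b_n),\qquad \hat S_n=O(\bar b_n)\quad\text{a.s.} \tag{13}$$

**(b)** Take $b_k=b_0k^{1/p}$. Then $\pi_k\le Kb_k^{2-p}$, so $\sum_{k\le n}\pi_k\le Cn^{2/p}$. The Burkholder–Rosenthal inequality [9, Ch. 2] gives
$$\mathbb E\max_{k\le n}|d_1+\dots+d_k|^p\le C\,\mathbb E\Big(\sum_{k\le n}\mathbb E_{k-1}d_k^2\Big)^{p/2}+C\sum_{k\le n}\mathbb E|d_k|^p\le Cn.$$
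Combine this with (13).

**(c)** For every integer $j\geq1$,
$$\sum_kk^{-2/p}\,\mathbb E[G^2\mathbf 1\{G>k^{1/p}/j\}]\le Cj^{p-2}\,\mathbb EG^p<\infty.$$
Choose $k_1<k_2<\cdots$ so that the tail of the $j$-th series from $k_j$ on is at most $2^{-j}$. Set $b_k=\max(b_0,k^{1/p}/j)$ for $k_j\le k<k_{j+1}$, and $b_k=b_0$ for $k<k_1$.

Then $\bar b_n=o(n^{1/p})$ and $\sum k^{-2/p}\mathbb Ed_k^2<\infty$. So $\sum k^{-1/p}d_k$ converges a.s. Kronecker's lemma and (13) give the claim.

**(d)** Take $b_k=b_0k^{1/4}$. Then $\mathbb Ed_k^2\to0$, so Doob's inequality gives $\|\max_{k\le n}|d_1+\dots+d_k|\|_2=o(\sqrt n)$. Condition (3) holds for $\hat\xi_1,\dots,\hat\xi_n$ with $\tau=4eb_n$. Hence $\|\hat S_n\|_2=O(n^{1/4}\log n)$. ∎

## 3. Proof of Theorem 2

In case (d), set $p=2$. We use the elementary inequality
$$|x+z|^p\le|x|^p+p|x|^{p-2}xz+C\big(|x|^{p-2}z^2+|z|^p\big)\qquad(p\ge2). \tag{14}$$
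Write $\varepsilon_k=\varepsilon(R_k)$. By (2), $c_0/R_k\le\mu_k\le C/R_k$. So $R$ is a submartingale, and (14) gives $\mathbb E_kR_{k+1}^p\le R_k^p+CR_k^{p-2}$. It follows that $\|R_{k+1}\|_p^2\le\|R_k\|_p^2+C$. By Doob's inequality and the lower bound on $\mu_k$,
$$\Big\|\max_{k\le n}R_k\Big\|_p\le C\sqrt n,\qquad \sum_{k<n}\mathbb ER_k^{-1}\le\frac{\mathbb ER_n}{c_0}\le C\sqrt n. \tag{15}$$

### 3.1 Decomposition

Adjoin independent fair signs $\chi_k$ to the $Z_k$, and define
$$\xi_{k+1}=\begin{cases}(\eta_{k+1}-\mu_k)/s_k,&s_k\ge1/2,\\ \chi_{k+1},&s_k<1/2,\end{cases}\qquad \zeta_{k+1}=\eta_{k+1}-\mu_k-\xi_{k+1}.$$
Both sequences are martingale differences, and $\mathbb E_k\xi_{k+1}^2=1$. Moreover,
$$|\xi_{k+1}|\le C(1+|\eta_{k+1}|),\qquad|\zeta_{k+1}|\le C\varepsilon_k(1+|\eta_{k+1}|). \tag{16}$$
Indeed, in the first case $\zeta_{k+1}=(s_k-1)\xi_{k+1}$, and in the second case $\varepsilon_k\ge3/4$.

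Couple $M=\sum\xi_k$ with $B$ by Theorem 3. Let $\rho^2$ be the strong solution of $dY=V\,dt+2\sqrt Y\,dB$ with $Y_0=0$. Since $V>1$, the Bessel process $\rho$ satisfies
$$\rho_t=B(t)+a\int_0^t\frac{ds}{\rho_s}, \tag{17}$$
with a finite integral [14, Ch. XI, §1].

In the recurrent case, the martingale $\sum\zeta_k$ can be too large to treat as an error term, because it accumulates during visits to bounded sets. We absorb most of it into the drift. Let $c=\min(1,c_0/2)$, and define $Q_0=0$ and
$$Q_{k+1}=(1-\gamma_k)Q_k+\zeta_{k+1},\qquad\gamma_k=\frac{c}{R_k(R_k+|Q_k|)}\in(0,1].$$
Then
$$R_k=R_0+M_k+Q_k+\sum_{j<k}\beta_j,\qquad\beta_j:=\mu_j+\gamma_jQ_j. \tag{18}$$

### 3.2 Pathwise comparison

The next lemma rests on the monotonicity of the Bessel drift. Monotonicity was used in a similar way for nearest-neighbour chains in [4, Theorem 1.3].

**Lemma 6.** *Let $w_n=\max_{k\le n}(R_k\varepsilon_k+|Q_k|)$. Then*
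$$\sup_{t\le n}|R_{\lfloor t\rfloor}-\rho_t|\le C(1+S_n+w_n).$$

*Proof.* Let $k\le n$. From (2) and $|\gamma_kQ_k|\le c\min(R_k^{-1},|Q_k|R_k^{-2})$, we get
$$\frac c{R_k}\le\beta_k\le C,\qquad\Big|\beta_k-\frac a{R_k}\Big|\le\frac{w_n}{R_k^2}.$$
Put $h=(1/a+1/c)w_n$. We claim that
$$\beta_k\ge\frac a{R_k+h},\qquad\text{and}\qquad\beta_k\le\frac a{R_k-h}\ \text{ if }R_k>h. \tag{19}$$
The second inequality holds because $a/(R_k-h)-a/R_k\ge ah/R_k^2\ge w_n/R_k^2$.

For the first, if $R_k<ch/a$, then $a/(R_k+h)\le a/h\le c/R_k\le\beta_k$. Otherwise $R_k+h\le(1+a/c)R_k$, and
$$\frac a{R_k}-\frac a{R_k+h}\ge\frac{ah}{(1+a/c)R_k^2}=\frac{w_n}{R_k^2}.$$
This proves (19).

Consider the absolutely continuous function $A(t)=\int_0^t(\beta_{\lfloor s\rfloor}-a/\rho_s)\,ds$. By (17) and (18),
$$|R_{\lfloor t\rfloor}-\rho_t-A(t)|\le g:=C+S_n+w_n\qquad(t\le n).$$
On the set where $A(t)>h+g$, we have $R_{\lfloor t\rfloor}-h>\rho_t$, so $A'\le0$ a.e. there by (19). On the set where $A(t)<-h-g$, we have $\rho_t>R_{\lfloor t\rfloor}+h$, so $A'\ge0$ a.e. there.

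Since $A(0)=0$, it follows that $|A|\le h+g$ on $[0,n]$. Hence $|R_{\lfloor t\rfloor}-\rho_t|\le h+2g$. ∎

### 3.3 The size of $Q$

**Lemma 7.** *Let $Q_n^*=\max_{k\le n}|Q_k|$.*

(i) *If $\mathbb E_{k-1}|\eta_k|^p\le K$ with $p\ge2$, then*
$$\mathbb E(Q_n^*)^p\le CT_n,\qquad T_n:=\sum_{k<n}\mathbb E[\varepsilon_k^pR_k^{p-2}].$$

(ii) *If* (E) *holds and $\varepsilon(r)=O(1/r)$, there is $\lambda>0$ such that $\mathbb P(Q_n^*\ge h)\le Cne^{-\lambda h}$ for all $h\ge0$.*

*Proof.* (i) For every $\theta>0$,
$$\varepsilon_k^2|Q_k|^{p-2}\le\theta\gamma_k|Q_k|^p+C_\theta\,\varepsilon_k^pR_k^{p-2}. \tag{20}$$
This is clear if $\varepsilon_k^2\le\theta\gamma_kQ_k^2$. Otherwise $\theta cQ_k^2<\varepsilon_k^2R_k(R_k+|Q_k|)$. As $\varepsilon$ is bounded, this forces $|Q_k|\le C_\theta\varepsilon_kR_k$, and (20) follows again.

By (14), there are $\mathcal F_k$-measurable variables $g_k$ with $|g_k|\le p|Q_k|^{p-1}$ such that
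$$|Q_{k+1}|^p\le(1-\gamma_k)|Q_k|^p+g_k\zeta_{k+1}+C\big(|Q_k|^{p-2}\zeta_{k+1}^2+|\zeta_{k+1}|^p\big). \tag{21}$$
All terms are integrable, since $Q_k\in L^p$. Put
$$\Lambda=\sum_{k<n}\big(|Q_k|^{p-2}\zeta_{k+1}^2+|\zeta_{k+1}|^p\big).$$
Summing (21) and taking expectations gives $\sum_{k<n}\mathbb E[\gamma_k|Q_k|^p]\le C\,\mathbb E\Lambda$. Together with (16) and (20), this yields
$$\mathbb E\Lambda\le C\sum_{k<n}\mathbb E\big[\varepsilon_k^2|Q_k|^{p-2}+\varepsilon_k^p\big]\le C\theta\,\mathbb E\Lambda+C_\theta T_n.$$
Choosing $\theta$ small gives $\mathbb E\Lambda\le CT_n$.

Finally, sum (21) again and apply the Burkholder–Davis–Gundy inequality in $L^1$, followed by Cauchy–Schwarz:
$$\mathbb E(Q_n^*)^p\le C\,\mathbb E\Lambda+C\,\mathbb E\Big(\sum_{k<n}g_k^2\zeta_{k+1}^2\Big)^{1/2}\le C\,\mathbb E\Lambda+C\big(\mathbb E(Q_n^*)^p\big)^{1/2}(\mathbb E\Lambda)^{1/2}.$$
This implies (i).

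(ii) By (16), $\mathbb E_ke^{\pm\lambda\zeta_{k+1}}\le e^{C\lambda^2/R_k^2}$ for all sufficiently small $\lambda\in(0,1]$. By convexity of $\log\cosh$,
$$\mathbb E_k\cosh(\lambda Q_{k+1})\le\cosh(\lambda Q_k)^{1-\gamma_k}\,e^{C\lambda^2/R_k^2}.$$
If $\lambda|Q_k|<1$, the right side is at most $C$.

If $\lambda|Q_k|\ge1$, then $\log\cosh(\lambda Q_k)\ge\lambda|Q_k|/3$ and $\gamma_k|Q_k|\ge c/(2R_k^2)$. For a small enough fixed $\lambda$, the right side is then at most $\cosh(\lambda Q_k)$.

Thus $\cosh(\lambda Q_k)+C(n-k)$, $0\le k\le n$, is a nonnegative supermartingale. The maximal inequality gives (ii). ∎

### 3.4 Conclusion

By Lemma 6 and Theorem 3, it remains to bound $w_n$.

**(a)** Here $R_k\varepsilon_k\le C$, so Lemma 7(ii) gives the required tail bound.

**(b)** Put $\omega=(1-\delta)p-2$. By (15),
$$\mathbb E\max_{k\le n}(R_k\varepsilon_k)^p\le Cn^{(1-\delta)p/2},\qquad T_n\le C\sum_{k<n}\mathbb ER_k^\omega\le C\big(n+n^{(1-\delta)p/2}\big).$$
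Now apply Lemma 7(i).

**(c)** Here $\omega<0$. Jensen's inequality and the second bound in (15) give $T_n\le Cn^{1-\min(1,|\omega|)/2}$. Also $(1-\delta)p/2<1$. Hence $\mathbb Ew_n^p\le Cn^{1-\theta}$ for some $\theta>0$. Borel–Cantelli along $n=2^j$ and the monotonicity of $w_n$ give $w_n=o(n^{1/p})$ a.s.

**(d)** For any $r\ge1$,
$$\varepsilon_k^2\le\varepsilon(r)^2+Cr/R_k,\qquad R_k\varepsilon_k\le Cr+\varepsilon(r)R_k.$$
By (15) and Lemma 7(i), $\limsup_n n^{-1}\mathbb Ew_n^2\le C\varepsilon(r)^2$. Let $r\to\infty$. ∎

## 4. Proof of Theorem 1, and nearest-neighbour chains

Let $R_k=(L^2+|X_k|^2)^{1/2}$, with a constant $L\ge1$ to be chosen. Since $0\le R_k-|X_k|\le L$, it suffices to apply Theorem 2 to $R$. We have $|\eta_k|\le|\Delta_k|$, so the moment conditions carry over. It remains to verify (2).

Write
$$U_k=\mathbb E_k\langle\hat X_k,\Delta_{k+1}\rangle^2,\qquad V_k=\mathbb E_k|\Delta_{k+1}|^2.$$
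Abbreviate $\eta=\eta_{k+1}$, $\Delta=\Delta_{k+1}$ and $z=\langle X_k,\Delta\rangle/R_k$. Expanding $R_{k+1}^2$ in two ways gives $2R_k\eta+\eta^2=2R_kz+|\Delta|^2$. Hence
$$2R_k\mu_k=V_k-\mathbb E_k\eta^2,\qquad0\le\eta-z\le\min\Big(2|\Delta|,\frac{|\Delta|^2}{2R_k}\Big). \tag{22}$$
Since $|\eta+z|\le2|\Delta|$, it follows that
$$\Big|\mathbb E_k\eta^2-U_k\frac{|X_k|^2}{R_k^2}\Big|\le\kappa(R_k), \tag{23}$$
where
$$\kappa(r)=4\sup_j\operatorname{ess\,sup}\ \mathbb E_{j-1}\big[|\Delta_j|^2\min(1,|\Delta_j|/r)\big].$$
The function $\kappa$ is bounded and nonincreasing. It tends to $0$ under (UI), and it is $O(r^{-\min(1,p-2)})$ under (M$_p$).

Put $c_1=\min(v_0,V-1)$. Choose $L$ so that $\varepsilon(L)\le(V-1)/2$ and $\kappa(L)\le c_1/4$. Then
$$V_k-U_k|X_k|^2/R_k^2\ge c_1/2.$$
For $|X_k|\ge L$ this follows from (1). For $|X_k|<L$ it follows from $U_k\le V_k$, $|X_k|^2/R_k^2\le1/2$ and $V_k\ge v_0$. By (22) and (23), we conclude that $R_k\mu_k\ge c_1/8$.

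The same two relations, with $s_k^2=\mathbb E_k\eta^2-\mu_k^2$, give the second part of (2) with $\varepsilon$ replaced by
$$\tilde\varepsilon(r)=C\big(\varepsilon((r-L)_+)+\kappa(r)+r^{-2}\big),\qquad r\geq1.$$
In case (a), $\tilde\varepsilon(r)=O(1/r)$. In case (d), $\tilde\varepsilon(r)\to0$. In cases (b) and (c), $\delta$ is replaced by $\min(\delta,p-2)$. This changes neither conclusion, because $p-2>1-2/p$. ∎

**Corollary 8.** *Let $X$ be a Markov chain on $\mathbb Z_+$ with steps $\pm1$ and upward probabilities $P_i>0$, where $P_0=1$ and*
$$P_i=\frac12+\frac{V-1}{4i}+O(i^{-2}),\qquad V>1.$$
*Then $X$ can be coupled with a Bessel process $\rho$ of dimension $V$ so that $\sup_{t\le n}|X_{\lfloor t\rfloor}-\rho_t|=O(\log n)$ a.s.*

This class contains the chains of [4, Theorem 1.1], for which $V>2$.

*Proof.* Choose $N\geq1$ with $P_i>1/2$ for $i\ge N$. Set $g_i=1$ for $i\ge N-1$. Choose $g_{N-2},\dots,g_0>0$ successively so that $P_ig_i>(1-P_i)g_{i-1}$ for $1\le i<N$.

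Let $f(i)=1+\sum_{j<i}g_j$. Then $f(i)-i$ is eventually constant, and $f(X_k)$ has positive drift at every state. So $R_k=f(X_k)$ has bounded increments and satisfies (2) with $\varepsilon(r)=O(1/r)$. Apply Theorem 2(a). ∎

## 5. The rates are optimal

Fix $d\ge2$ and $V>1$. Let $\xi_k$ be i.i.d. and symmetric, with variance one. Define a Markov chain by $X_0=0$ and
$$\Delta_{k+1}=\xi_{k+1}\hat X_k+\big(V-1+g(|X_k|)\big)^{1/2}\,\Theta_{k+1}.$$
Here, given the past and $\xi_{k+1}$, the vector $\Theta_{k+1}$ is uniform on the unit sphere of $\hat X_k^\perp$. We take either $g=0$ or $g(r)=(1+r)^{-\delta}$.

This chain satisfies (1) with $\varepsilon=g$. If $\mathbb E\xi_1^4<\infty$, it satisfies all the hypotheses of [7], with
$$\sigma^2(u)=uu^\top+\frac{V-1}{d-1}(I-uu^\top).$$

**Proposition 9.** *Take any coupling of $X$ with a Bessel process $\rho$ of dimension $V$ started at $0$, and put $\mathcal E'_n=\max_{k\le n}||X_k|-\rho_k|\le\mathcal E_n$.*

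(i) *If $g=0$ and $\xi_1$ is two-sided exponential, then* (E) *holds and $\liminf\mathcal E_n'/\log n>0$ a.s.*

(ii) *If $g=0$ and $\mathbb P(\xi_1>y)\asymp y^{-p}(\log y)^{-2}$ as $y\to\infty$, then* (D$_p$) *holds and $n^{-\theta}\mathcal E_n'\to\infty$ a.s. for every $\theta<1/p$.*

(iii) *If $\xi_1=\pm1$ and $g(r)=(1+r)^{-\delta}$ with $0<\delta<1$, then the increments are bounded and $\|\mathcal E_n'\|_2\ge c\,n^{(1-\delta)/2}$ for some $c>0$.*

*Proof.* Projecting on $\hat X_{k-1}$ gives $|X_k|-|X_{k-1}|\ge\xi_k$.

The process $\rho$ satisfies (17) for some Brownian motion $B$. Apply (17) from the last time in $[k-1,k]$ at which $\rho\le1$, or from $k-1$ if there is no such time. This gives
$$\rho_k-\rho_{k-1}\le1+a+\sup_{k-1\le s\le k}|B(k)-B(s)|.$$
Therefore
$$2\mathcal E_n'\ge\max_{k\le n}\xi_k-O(\sqrt{\log n})\quad\text{a.s.}$$
Parts (i) and (ii) now follow from Borel–Cantelli and the bound $\mathbb P(\max_{k\le n}\xi_k\le y)\le e^{-n\mathbb P(\xi_1>y)}$.

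For (iii), we have
$$\mathbb E|X_n|^2=Vn+\sum_{k<n}\mathbb Eg(|X_k|)\le(V+1)n.$$
Since $g$ is convex and decreasing, Jensen's inequality bounds the sum below by $c\,n^{1-\delta/2}$. As $\mathbb E\rho_n^2=Vn$, we obtain
$$\|\mathcal E_n'\|_2\ge(\mathbb E|X_n|^2)^{1/2}-(Vn)^{1/2}\ge c'n^{(1-\delta)/2}.\qquad∎$$

Part (iii) also shows that the hypothesis $\varepsilon(r)=O(1/r)$ in Theorem 1(a) cannot be weakened to $O(r^{-\delta})$ for any $\delta<1$.
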